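# Sign patterns and topology of cluster configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the sign pattern conjecture of Arkani-Hamed, He and Lam in every finite type. It holds for $A_n,B_n,C_n,D_4,D_5,G_2$ and fails in all other types. We also determine the topology of the type $D_n$ cluster configuration space for all $n$: its real components, point counts, Betti numbers and dlog forms, and the number of solutions of its scattering equations. No proof uses a computer.

## 1. Introduction

Arkani-Hamed, He and Lam [AHL] attach to each Dynkin diagram $D$ a smooth very affine variety $\mathcal M_D$, with one coordinate $u_\gamma$ per cluster variable. In type $A_{n-3}$ it is $\mathcal M_{0,n}$. Each exchange relation gives an *extended $u$-equation* $U+U'=1$, where $U,U'$ are monomials in the $u_\gamma$. For multiply-laced $D$ we include all equations obtained by folding from the simply-laced cover.

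A *sign pattern* $s$ assigns a sign to each $u_\gamma$. Let $O_s\subset\mathcal M_D(\mathbb R)$ be the set where these signs occur. We call $s$

- *realizable* if $O_s\ne\emptyset$;
- *consistent* if no extended $u$-equation has both terms negative;
- *strongly consistent* if the same holds for every identity $f+g=1$ in which $f,g$ are real multiples of Laurent monomials in the $u_\gamma$.

We solve two problems.

**The sign pattern conjecture** [AHL, Conjecture 11.1]. We take it in this form: $O_s$ is nonempty exactly when $s$ is consistent, and is then connected. Calvo Cortes and Tillmann-Morris [CT] proved it in type $A$ and proposed type $C$ as a next step. Makhlin [M] showed that realizable patterns and components are equinumerous in type $C$. I know of no earlier counterexample in any type.

**The topology in type $D$.** Point counts and numbers of real components are known in types $A,B,C$ [AHL, §7]. For $D_4$ and $D_5$, [AHL, §7.5] found point counts numerically and left open whether there are $547$ and $6388$ components. He, Wang, Zhang and Zhao [HWZZ] conjectured point counts, dimensions of cohomology and numbers of saddle points for $n\le10$. They also conjectured the numbers of independent 2-forms and 3-forms for all $n$.

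### Results

**Theorem A.** For a connected Dynkin diagram $D$, the conjecture holds if and only if $D$ is one of $A_n,B_n,C_n,D_4,D_5,G_2$. In types $D_n$ $(n\ge6)$, $E_6,E_7,E_8$ and $F_4$ there is a strongly consistent pattern that is not realizable.

So adding further three-term equations cannot repair the conjecture.

Let $T(x)=\sum_{k\ge1}k^{k-1}x^k/k!$. Recall that $T=xe^T$ and $e^{aT}=\sum_{k\ge0}a(a+k)^{k-1}x^k/k!$.

**Theorem B.** In type $D_n$ every nonempty $O_s$ is contractible. The number of components of $\mathcal M_{D_n}(\mathbb R)$ is
$$R_n=4(n+2)^{n-1}-(n+1)^{n-1}-2^{n-1}n!.$$
Every consistent pattern is strongly consistent, and their number is
$$2(n+2)^{n-1}-(n+1)^{n-1}+\frac{n!}{2}[x^n]\frac1{2e^{-2T}+2x-1}.$$

Thus $R_4=547$, $R_5=6388$ and $R_6=91225$, while $D_6$ has $91305$ consistent patterns.

Let $\varphi$ be Euler's function, and put
$$\Psi_d(x)=\sum_{k=0}^{d-1}d(d-k)^{k-1}\frac{x^k}{k!},\qquad P_{n,d}(m)=\frac{n!}{m}[x^n]\,\Psi_d(x)^{m/d},$$
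$$\Delta_d(q)=P_{n,d}(q-1)-(q-n-1)^{n-1}.$$
Here $P_{n,d}$ is a polynomial in $m$.

**Theorem C.**

1. Over any finite field $\mathbb F_q$, of characteristic $p$,
$$|\mathcal M_{D_n}(\mathbb F_q)|=P_{n,p}(q)+\sum_{d\mid q-1,\ d\ge2}\varphi(d)P_{n,d}(q-1).$$
2. $H^k(\mathcal M_{D_n}(\mathbb C);\mathbb Q)$ is pure of Hodge type $(k,k)$, and its dimension $b_k$ is given by
$$\sum_k(-1)^kb_kq^{n-k}=(q-n)^{n-1}+(q-2)(q-n-1)^{n-1}+\sum_{d=2}^{n-1}\varphi(d)\Delta_d(q).\tag{1}$$
3. The dimensions of the subalgebra generated by the $\operatorname{dlog}u_\gamma$ are given by (1) with each $\varphi(d)$ replaced by $1$.
4. The number $\mathrm{ML}_n$ of solutions of the generic scattering equations $\sum X_\gamma\operatorname{dlog}u_\gamma=0$ is $(-1)^n$ times the value of (1) at $q=1$. Moreover $\mathrm{ML}_n\sim n^n/4$.

For example,
$$b_2=\tfrac12(n-1)(n^3-n+2),\qquad b_3=\tfrac16(n-1)(n-2)(n^4-3n^2+5n+3),$$
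and $\mathrm{ML}_n=55,\ 674,\ 10215,\ 183256$ for $n=4,5,6,7$. I have not compared these formulas entry by entry with the conjectural data in [HWZZ].

**Method.** The key idea of [CT] is to use monomial changes of coordinates to read an ordering of points off a consistent sign pattern. In type $D$ we do this on each window of an infinite twisted-periodic sequence of points. The orderings always glue, but they may demand incompatible monodromies. The same coordinates give Theorem C. The exceptional types need a separate construction.

## 2. Preliminaries

We use three standard facts.

**(F1)** Fix an orientation of $D$. Then $\mathcal M_D$ is the locus in the torus with coordinates $y_i$ where all $F$-polynomials are nonzero. The $y_i$ together with the nonconstant $F$-polynomials form a basis of the free abelian group generated by the $u_\gamma$. See [AHL, Theorem 4.2 with principal coefficients, and §§5–6].

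**(F2)** For simply-laced $D$, the nonconstant $F$-polynomials are $F_V=\sum_e\chi(\mathrm{Gr}_e(V))\,y^e$, where $V$ runs over the indecomposable quiver representations. For all representations, $F_{V\oplus V'}=F_VF_{V'}$ [DWZ].

**(F3)** If $D$ is obtained from $\tilde D$ by folding by a group $\Gamma$, its $F$-polynomials arise by identifying the $y_i$ in each orbit [AHL, §2.14]. Hence $\mathcal M_D=\mathcal M_{\tilde D}^\Gamma$.

Let $G_D$ be the group generated by $\mathbb R^\times$, the $y_i$ and the $F$-polynomials. A sign pattern is a homomorphism $G_D\to\{\pm1\}$ extending the sign on $\mathbb R^\times$. Strong consistency makes sense for any such group of functions. In (F3), composing with restriction lifts a pattern $s$ for $D$ to a $\Gamma$-invariant pattern $\tilde s$ for $\tilde D$. Lifting preserves both kinds of consistency.

**Lemma 1.** Fix three members of the basis in (F1). Suppose the seven patterns obtained from $s$ by reversing the signs of a nonempty subset of them are all realizable. Then $s$ is strongly consistent.

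*Proof.* Let $f+g=1$. The effect of the reversals on the signs of $f$ and $g$ is a homomorphism $(\mathbb Z/2)^3\to(\mathbb Z/2)^2$. Its kernel is nontrivial. So at some real point $f$ and $g$ have signs $s(f)$ and $s(g)$, and these cannot both be negative. ∎

**Lemma 2.** Let $K\supset\mathbb R$ be a field, and let $\rho:K(\lambda)^\times\to K^\times$ take the lowest nonzero Laurent coefficient. Let $G\subset K(\lambda)^\times$ and $G_0\subset K^\times$ be groups containing $\mathbb R^\times$, with $\rho(G)\subset G_0$. If $s$ is strongly consistent on $G_0$, then $s\circ\rho$ is strongly consistent on $G$.

*Proof.* If $f+g=1$, then $\rho(f)=1$, or $\rho(g)=1$, or $\rho(f)=-\rho(g)$, or $\rho(f)+\rho(g)=1$. In no case are both negative. ∎

## 3. Counterexamples in types $F_4,E_6,E_7,E_8$

### 3.1. The $F$-polynomials of $E_6$

Orient all edges toward the trivalent vertex, whose variable is $y$. Let the long arms carry $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$, numbered outward. Write the variable on the short arm as $t-1$. Put
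$$A_0=1,\qquad A_1=1+\alpha_1,\qquad A_2=1+\alpha_1+\alpha_1\alpha_2,$$
and define $B_j$ likewise from the $\beta$'s. For $0\le i,j\le2$ set
$$[ij]=1+yA_iB_j,\qquad [ij]'=1+tyA_iB_j.$$
The 36 $F$-polynomials, sorted by the dimension at the central vertex, are as follows.

- Dimension 0: $A_1,\ A_2,\ 1+\alpha_2,\ B_1,\ B_2,\ 1+\beta_2,\ t$.
- Dimension 1: the eighteen polynomials $[ij]$ and $[ij]'$.
- Dimension 2: for $i<k$ and $j<l$, the nine polynomials
$$F_{ik,jl}=[il][kj]+(t-1)yA_iB_j[kl].$$
- Dimension 3: the two polynomials
$$F'=[02][11][20]+(t-1)y[12][21],$$
$$F''=t^{-1}\big([02]'[11]'[20]'+(t-1)[01]'[10]'\big).$$

To derive the list, note that an indecomposable with central space $V\ne0$ consists of two flags in $V$ and a subspace $L$, all in general position. Sort its subrepresentations by their central space $U$. The short arm contributes the factor $t^{\dim U\cap L}$.

If $L$ is replaced by $0$ or by $V$, the two flags split the representation into summands of central dimension one. This gives the products of brackets or of primed brackets. If $L$ is a line, the factor is $1+(t-1)\mathbf 1_{U\supset L}$, and the second term is computed in $V/L$. If $L$ is a plane in $\mathbb C^3$, the factor is $t^{\dim U-1}(1+(t-1)\mathbf 1_{U\subset L})$, and the second term is computed in $L$.

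Type $F_4$ is the locus $A_i=B_i$.

### 3.2. An impossible system of inequalities

Let $H=F_{01,12}$, and let $\bar H=F_{12,01}$ be its image under $A\leftrightarrow B$. Substituting $ty=[00]'-1$ gives
$$H=B_1[12]\,[00]'+1-B_1-\kappa y,\qquad \kappa=(A_1-1)B_1(B_2-1)+B_2(B_1-1).$$
Substituting $yA_2B_2=[22]-1$ then gives
$$A_2B_2H=A_2B_1B_2[12]\,[00]'-\kappa\,[22]-\delta,\tag{2}$$
where
$$\delta=B_2(A_2-A_1)(B_1-1)-(A_1-1)(B_2-B_1).$$

**Lemma 3.** No real point satisfies
$$\alpha_1,\alpha_2,\beta_1,\beta_2,[12],[21],[22],H,\bar H>0\quad\text{and}\quad[00]'<0.$$

*Proof.* At such a point $1<A_1<A_2$ and $1<B_1<B_2$, so $\kappa>0$. By (2), $\delta<0$. Since $B_2>1$, this implies
$$(A_2-A_1)(B_1-1)<(A_1-1)(B_2-B_1).$$
The same argument for $\bar H$ gives the opposite strict inequality. ∎

### 3.3. The system is strongly consistent

Fix real $\xi,\eta$. For small $\epsilon>0$, consider the point of the $F_4$ locus given by
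$$A_k=B_k=1+k\epsilon,\qquad [22]=\xi\epsilon^2,\qquad [00]'=\eta\epsilon^2.$$
Then $\alpha_1=\epsilon$, $\alpha_2=1$, $y=-1+O(\epsilon)$ and $t-1=4\epsilon+O(\epsilon^2)$. The polynomials of central dimension 0 are positive, and
$$[ij]=(4-i-j)\epsilon+O(\epsilon^2),\qquad [ij]'=-(i+j)\epsilon+O(\epsilon^2).$$
Hence $F_{ik,jl}=c\,\epsilon^2+O(\epsilon^3)$, with $c=(4-i-l)(4-k-j)-4(4-k-l)$. Up to symmetry the values are:

| $ik,jl$ | 01,01 | 01,02 | 01,12 | 02,02 | 02,12 | 12,12 |
|---|---|---|---|---|---|---|
| $c$ | 1 | 2 | 0 | 4 | 2 | 1 |

Also $F'=4\epsilon^3+O(\epsilon^4)$ and $F''=-4\epsilon^3+O(\epsilon^4)$. Finally $\kappa=\epsilon+O(\epsilon^2)$ and $\delta=2\epsilon^3$, so (2) gives
$$H=(\eta-\xi-2)\epsilon^3+O(\epsilon^4).$$

So for small $\epsilon$, every member of the $F_4$ basis other than $[22],[00]',H$ has a sign independent of $\xi,\eta$. These three have the signs of $\xi,\ \eta,\ \eta-\xi-2$. All combinations occur except $(+,-,+)$.

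Let $s$ be the eighth pattern. It is strongly consistent by Lemma 1, and so is its lift $\tilde s$ to $E_6$. By Lemma 3, neither is realizable. This settles $F_4$ and $E_6$.

Now let a quiver of type $D'$ be obtained from one of type $D$ by deleting a vertex $v$. By (F2), $G_{D'}\subset G_D$. Setting $y_v=0$ turns $F_V$ into $F_{V'}$, where $V'$ is the largest subrepresentation vanishing at $v$. This is a product of $F$-polynomials of $D'$.

Thus taking the lowest coefficient in $y_v$ is a retraction $\rho:G_D\to G_{D'}$. If $s$ is strongly consistent for $D'$, so is $s\circ\rho$, by Lemma 2. A point realizing $s\circ\rho$ projects to a point realizing $s$. So the counterexample passes from $E_6$ to $E_7$ and $E_8$.

## 4. Sign patterns in type $D$

### 4.1. Twisted-periodic sequences

Orient $D_n$ as $\pm\to n-2\to\dots\to1$. Put
$$a_k=y_1\cdots y_{k-1},\qquad b_\pm=a_{n-1}y_\pm,\qquad S_i=a_i+\dots+a_{n-1},\qquad S_n=0.$$
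The $F$-polynomials are
$$\frac{S_i-S_j}{a_i}\ \ (i+2\le j\le n),\qquad \frac{S_i+b_\pm}{a_i}\ \ (i<n),$$
$$\frac{S_j(S_i+b_++b_-)+b_+b_-}{a_ia_j}\ \ (i<j<n).$$
The first two families come from intervals. For the third, sort subrepresentations by their spaces at $+$ and $-$. The four cases contribute $S_iS_j$, $b_+S_j$, $b_-S_j$ and $b_+b_-$ to the numerator.

Set $t=y_-/y_+$ and define $(z_i)_{i\in\mathbb Z}$ by
$$z_0=0,\qquad z_i=\frac{b_+}{S_i+b_+}\ \ (1\le i\le n),\qquad z_{i+n}=1+tz_i.$$
For $1\le i\le j<n$ we have
$$z_{i+n}-z_j=\frac{S_j(S_i+b_++b_-)+b_+b_-}{(S_i+b_+)(S_j+b_+)},$$
and for $i=j$ the numerator is $(S_i+b_+)(S_i+b_-)$. The substitution is inverted by $S_i/b_+=1/z_i-1$. Therefore, over $\mathbb Z$,
$$\mathcal M_{D_n}=\{(t,z_1,\dots,z_{n-1}):\ t\ne0,\ \ x_{ij}:=z_j-z_i\ne0\text{ for }0<j-i\le n\}.$$
The group $G_{D_n}$ is generated by $\mathbb R^\times$, $t$ and these $x_{ij}$. The only relations are $x_{i+n,j+n}=tx_{ij}$ and $x_{0n}=1$.

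Equivalently, $\mathcal M_{D_n}$ parametrizes such sequences with $z_{i+n}=g(z_i)$, for an affine map $g$ of slope $t$, up to affine changes of coordinate. These coordinates are a gauge choice for the worldsheet variables of [HWZZ].

They are also the standard cross-ratio model of the once-punctured $n$-gon [FG, FT]. Indeed, $y_k$ is a cross-ratio of $z_0,z_k,z_{k+1},z_{k+2}$. Likewise $y_\pm$ is a cross-ratio of $z_0,z_{n-1},z_n$ and one of the fixed points $\infty$, $1/(1-t)$ of $g$. The fixed points represent the plain and the notched puncture.

Put $r_i=x_{i,i+n}=1+(t-1)z_i$. For $i<j<k\le i+n$,
$$x_{ij}+x_{jk}=x_{ik},\qquad x_{ij}r_k+x_{jk}r_i=x_{ik}r_j.\tag{3}$$
These are the Ptolemy relations for $z_i,z_j,z_k$ and a fixed point. Divided by their right sides, they are the extended $u$-equations for flipping the plain and the notched radius at $j$.

### 4.2. From signs to orderings

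Consider the graph on $\mathbb Z$ joining integers at distance at most $n$. A sign pattern $s$ orients it by $i\to j$ if $s(z_j-z_i)=+$. Put $\tau=s(t)$, and give $i$ the *colour* $c_i=s(r_i)$. Then $c_0=+$ and $c_{i+n}=\tau c_i$. The shift by $n$ preserves the orientation if $\tau=+$ and reverses it if $\tau=-$.

Call $s$ *admissible* if it does not contradict (3). Every consistent pattern is admissible. Admissibility says that each window of $n+1$ consecutive integers is linearly ordered by $\to$, and that the colour changes at most once along this order.

*An admissible orientation has no directed cycle.* A shortest one would have length at least four. The two neighbours of its least vertex are adjacent, and either orientation of that chord gives a shorter directed cycle.

Suppose a directed graph on a subset of $\mathbb Z$ is invariant under the shift by $n$. A closed walk in its quotient lifts to a walk from some $i$ to $i+kn$. We call $k$ its *gain*. The standard criterion for finite systems of difference inequalities reads:

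> $(*)$ For $c\in\mathbb R$, there is a function $w$ with $w_{i+n}=w_i+c$ that strictly increases along arcs if and only if $ck>0$ for the gain $k$ of every directed cycle in the quotient.

For admissible $s$, let $I_s$ be the set of values of $t$ on $O_s$.

**Proposition 4.** If $\tau=+$, then $I_s$ is $(0,\infty)$, $(0,1)$ or $(1,\infty)$.

*Proof.* A directed closed walk within colour $c$ has gain $k$ with $ck>0$. Otherwise the arcs $i\to i+cn$ would close its lift into a directed cycle. By $(*)$, there is $w$ with $w_{i+n}=w_i+c_i$ that increases along all monochromatic arcs.

If all colours are $+$, then $z_i=(t^{w_i}-1)/(t-1)$ realizes $s$ for every $t>0$. At $t=1$ this means $z_i=w_i$.

Otherwise the overlap of two consecutive windows contains both colours. So the same colour is the lower one in every window. The identity $r_j-r_i=(t-1)x_{ij}$ forces $t>1$ if that colour is $-$, and $t<1$ if it is $+$. For every such $t>0$, the sequence $z_i=c_it^{c_iw_i}/(t-1)$ realizes $s$. ∎

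Now let $\tau=-$. The edge $\{i,i+n\}$ points from colour $+$ to colour $-$. By admissibility, so does every edge joining different colours. Translate the coordinate so that $z_{i+n}=tz_i$. Then $r_i=(t-1)z_i$, so $z_i$ must have sign $-c_i$. This already realizes all edges joining different colours.

Each monochromatic edge prescribes an inequality $|z_i|<|z_j|$, which we write as $i\Rightarrow j$. This relation is shift-invariant and has no directed cycle. For $1\le i<j\le n$, exactly one of $\{i,j\}$ and $\{j,i+n\}$ is monochromatic. So the quotient is a *tournament* on $\{1,\dots,n\}$ with coloured vertices. Its arc $i\Rightarrow j$ has gain
$$0\ \text{ if }c_i=c_j,\qquad \operatorname{sgn}(i-j)\ \text{ if }c_i\ne c_j.\tag{4}$$
No directed closed walk has gain zero. Conversely, reversing the construction, every coloured tournament with this property and with $c_n=-$ comes from a unique admissible pattern.

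In one strongly connected component, all directed cycles have gains of the same sign. Otherwise take a closed walk through all its vertices and a cycle of the opposite sign. Suitable multiples of the two combine to gain zero. Call a component with more than one vertex *expanding* or *contracting* according as this sign is positive or negative. Applying $(*)$ with $w_i=\log|z_i|$ and $c=\log|t|$ proves the following.

**Proposition 5.** If $\tau=-$, then $I_s$ is

- $(-\infty,0)$ if all components are single vertices;
- $(-\infty,-1)$ if some component is expanding and none is contracting;
- $(-1,0)$ if some component is contracting and none is expanding;
- empty if both kinds occur.

**Example.** For $n\ge6$, take alternating colours and the components
$$1\Rightarrow3\Rightarrow2\Rightarrow1,\qquad 4\Rightarrow5\Rightarrow6\Rightarrow4.$$
Direct all other arcs from smaller to larger index. The first triangle demands $|z_1|<|z_3|<|tz_2|<t^2|z_1|$. The second demands $t^2|z_4|<|tz_5|<|z_6|<|z_4|$. So this pattern is admissible but not realizable.

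**Proposition 6.** Every admissible pattern is strongly consistent.

*Proof.* By Proposition 4 we may assume $\tau=-$. Use homogeneous coordinates $z_1,\dots,z_n$ with $z_{i+n}=tz_i$. Then $G_{D_n}$ lies in the group $G$ generated by $\mathbb R^\times$ and the distinct irreducible polynomials
$$t,\qquad t-1,\qquad z_i,\qquad z_j-z_i,\qquad tz_i-z_j\qquad(i<j).$$
Extend $s$ to $G$ using the orientation, together with $s(t-1)=-$ and $s(z_i)=-c_i$.

Let $C_1\Rightarrow C_2\Rightarrow\cdots$ be the strong components. Substitute $z_i\mapsto\lambda^{-k}z_i$ for $i\in C_k$, and let $\rho$ take the lowest coefficient. It sends a binomial involving two components to the term that $s$ declares larger in absolute value. Hence $s\circ\rho=s$. By Lemma 2, it suffices to treat $f+g=1$ where each factor of $f$ and $g$ involves at most one component.

Put $K=\mathbb R(t)$, and suppose $f$ depends on the variables of a component $C$. Write $f=f_1f_2$ and $g=g_1g_2$, where $f_1,g_1\in K(z_i:i\in C)$ and $f_2,g_2\in K(z_i:i\notin C)$.

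If $g_1/f_1\in K$, then $f+g=1$ forces $f_1\in K$, a contradiction. So $f_1,g_1$ are linearly independent over $K$, and hence over $K(z_i:i\notin C)$. Differentiating $f+g=1$ in the variables outside $C$ now gives $f_2,g_2\in K$.

Thus $f$ and $g$ involve only $t$ and at most one component. By $(*)$, the signs on a single component are realized at a real point. So $f$ and $g$ are not both negative. ∎

Each nonempty $O_s$ is open in $\mathbb R^n$ and projects onto the interval $I_s$ with convex fibres. A partition of unity gives a continuous section, and $O_s$ retracts linearly onto it. So $O_s$ is contractible.

### 4.3. Proof of Theorem A

The failures follow from §3, the Example and Proposition 6.

A strong component of a tournament has either one vertex or at least three. So for $D_4$ and $D_5$, Propositions 4 and 5 show that every consistent pattern is realizable. In type $A$, the main theorem of [CT] says that $O_s$ is nonempty exactly when $s$ is consistent. It is then homeomorphic to the positive part, an open simplex.

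Finally, let $s$ be consistent of type $C_n$, $G_2$ or $B_n$. Lift it to $\tilde s$ of type $A_{2n-1}$, $D_4$ or $D_{n+1}$. In the last case $t=y_-/y_+$ restricts to $1$, so $\tau=+$ and Proposition 4 applies.

In every case $O_{\tilde s}$ is a contractible manifold, and $O_s$ is the fixed set of a smooth action of a group of prime order $p$. By Smith's theorem [Br, Ch. III], this fixed set has the mod $p$ homology of a point. In particular it is nonempty and connected. ∎

## 5. Counting

For $t\ne1$, the fibre of $\mathcal M_{D_n}$ over $t$ is the arrangement complement
$$\{z_i\ne0,\ \ z_j\ne z_i,\ \ z_j\ne tz_i\ \ (1\le i<j\le n)\}/\text{scaling}.$$
For $t=1$ it is the Shi complement $\{z_j\ne z_i,\ z_j\ne z_i+1\}/\text{translation}$, as found in type $B$ in [AHL].

**Proof of Theorem C(1).** We use the finite field method of Athanasiadis [At]. If $t$ has order $d\ge2$, the map $z\mapsto tz$ permutes $m=q-1$ positions in $d$-cycles. For $t=1$, the map $z\mapsto z+1$ permutes $m=q$ positions in cycles of length $d=p$. We must place the labels $1,\dots,n$ in distinct positions so that they decrease along consecutive occupied positions.

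A cycle cannot be full. To place $k<d$ given labels in one cycle with one empty position marked, choose that position and distribute the labels among the $d-k$ gaps. This can be done in $d(d-k)^k$ ways, so there are $d(d-k)^{k-1}$ unmarked placements.

Multiplying exponential generating functions over the $m/d$ cycles and dividing by $m$ gives $P_{n,d}(m)$. Now sum over $t$. ∎

For $d\ge2$ we have $\Psi_d(x)\equiv e^{-dT(-x)}\pmod{x^{d+1}}$. Therefore
$$P_{n,d}(m)=(m-n)^{n-1}\qquad(d\ge n).\tag{5}$$

View the equations $z_j=z_i$ and $z_j=tz_i$ as edges of gain $0$ and $1$. For $t\ne1$, over any field, the intersection lattice of the fibre depends only on which cycles satisfy $t^{\text{gain}}=1$. Cycles have gain at most $n-1$ in absolute value. So the characteristic polynomial of the fibre is $P_{n,d}(q-1)$ if $t$ has order $d\ge2$, and $(q-n-1)^{n-1}$ if $t$ has infinite order. At $t=1$ in characteristic zero it is $(q-n)^{n-1}$.

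**Proof of Theorem B.** Contractibility and strong consistency were proved in §4. We have $P_{n,2}(m)=(m-2)(m-4)\cdots(m-2n+2)$. By Zaslavsky's theorem, the number $N(t)$ of patterns realized over a real $t\neq0$ is
$$N(t)=(n+2)^{n-1}\ \ (t\ne\pm1),\qquad N(1)=(n+1)^{n-1},\qquad N(-1)=2^{n-1}n!.$$
By Propositions 4 and 5, the number of realizable patterns with $\tau=\pm$ is $N(\pm2)+N(\pm\frac12)-N(\pm1)$. Adding the two gives $R_n$.

It remains to count admissible patterns with $\tau=-$. Dropping the condition $c_n=-$ doubles the count. By (4), gains inside a component depend only on the colours and the relative order of its vertices.

Let $\Theta(x)$ be the exponential generating function of expanding components. Reversing arcs shows that it also counts contracting ones. A tournament is a sequence of strong components, and the patterns realized at $t=-2$ are those with no contracting component. Hence
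$$\frac1{1-2x-\Theta}=\sum_{n\ge0}2(n+2)^{n-1}\frac{x^n}{n!}=e^{2T}.$$
Allowing both kinds gives $1/(1-2x-2\Theta)=1/(2e^{-2T}+2x-1)$. ∎

## 6. Cohomology

Write $M=\mathcal M_{D_n}(\mathbb C)$, $Z=M\cap\{t=1\}$ and $M'=M\setminus Z$. Then $M'$ is the complement, in an $n$-dimensional torus $\mathbb T$, of the connected hypertori $t=1$, $z_j=z_i$ and $z_j=tz_i$. A *layer* is a connected component of an intersection of hypertori.

For toric arrangements, $H^k(M')$ is pure of type $(k,k)$ and the Leray spectral sequence of $M'\subset\mathbb T$ degenerates [DP, Du]. This gives a multiplicative filtration with
$$\operatorname{gr}H^*(M')=\bigoplus_{\text{layers }W}H^*(W)\otimes\mathrm{OS}(W).\tag{6}$$
Here $\mathrm{OS}(W)$ is the top degree of the Orlik–Solomon algebra of the hypertori containing $W$. Its dimension is $|\mu(W)|$, where $\mu$ is the Möbius function of the poset of layers.

**Proof of Theorem C(2).** The ring $H^*(Z)$ is generated by dlog classes of linear forms [OT], and these extend to $M$. Put $\omega=\operatorname{dlog}(t-1)$. For $\beta\in H^*(M)$, the residue of $\omega\wedge\beta$ along $Z$ is $\beta|_Z$. So the Gysin sequence breaks into exact sequences
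$$0\to H^k(M)\to H^k(M')\to H^{k-1}(Z)(-1)\to0.\tag{7}$$
Thus $H^k(M)$ is pure of type $(k,k)$, and the left side of (1) is the $E$-polynomial of $M$.

Adjoin to $\mathbb Z[1/n!]$ the roots of unity of order less than $n$. Over every finite field receiving this ring, part (1) and (5) show that the point count is the right side of (1). By Katz's theorem [K], such a counting polynomial equals the $E$-polynomial. ∎

**Proof of Theorem C(3).** Let $\mathcal L\subset H^*(M)$ be the dlog subalgebra. Then $\mathcal L'=\mathcal L+\omega\mathcal L$ is the dlog subalgebra of $M'$.

*Step 1: $\operatorname{gr}\mathcal L'$ is the Galois-invariant part of (6).* Use $\ell$-adic coefficients, with $H^k$ twisted by $k$. The group $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$ fixes $\mathcal L'$ and acts on (6) by permuting layers. A layer is cut out either by a forest of edges, or by a forest and an equation $t=\zeta$ with $\zeta$ of order $d<n$. The orbits have size $1$ and $\varphi(d)$ respectively.

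Let $\alpha\in H^*(\mathbb T)$, let $S$ be an independent set of hypertori, and let $e_S$ be the product of their dlog classes. The image of $\alpha e_S$ in (6) is $\sum_W\alpha|_W\otimes e_S$, summed over the components $W$ of $\bigcap S$. Each map $H^*(\mathbb T)\to H^*(W)$ is onto.

This produces the whole summand of any layer cut out by a forest. It also produces the summands with $d=1$, since $\mathrm{OS}(W)$ is then spanned by bases containing the hypertorus $t=1$.

Now let $d\ge2$. A basis $S$ at $W$ contains one cycle, whose gain is a nonzero multiple of $d$. If this cycle has a chord among the hypertori containing $W$, the Orlik–Solomon relation rewrites $e_S$ using bases with shorter cycles. So we may assume it is chordless.

Its gain is then $\pm d$. Indeed, suppose the gain is at least $2d$, and walk around from a vertex $i$. Partial gains change by at most one, so some vertex $j$ has partial gain $d$. It is not a neighbour of $i$ on the cycle, and $z_j=z_i$ on $W$. This is a chord.

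So $\bigcap S$ consists of the orbit of $W$ and of orbits belonging to proper divisors of $d$. Induction on $d$ puts all orbit sums in $\operatorname{gr}\mathcal L'$.

*Step 2: $\mathcal L'\cap H^*(M)=\mathcal L$.* By (7), we must show that $\omega\beta\in\mathcal L$ whenever $\beta\in\mathcal L$ and $\beta|_Z=0$. By the Orlik–Solomon presentation of $H^*(Z)$, such $\beta$ form an ideal with the following generators.

- $\operatorname{dlog}t$. Its product with $\omega$ is zero.
- $\operatorname{dlog}r_i$ for $0<i<n$. From $r_i=1+(t-1)z_i$ we get $(\omega+\operatorname{dlog}z_i)\wedge\operatorname{dlog}r_i=0$, and $z_i=x_{0i}$ is a unit on $M$.
- $\partial e_C$ for a cycle $C$ of gain zero. The cycle lifts to a closed polygon in $\mathbb Z$, whose differences $x_{ij}$ sum to zero. So $\partial e_C$ already vanishes on $M$ modulo $\operatorname{dlog}t$.
- $e_C$ for a cycle $C$ of nonzero gain, on $k$ vertices including $v$. Modulo $\operatorname{dlog}r_v$, it is the wedge of the $k$ forms $\operatorname{dlog}(x_{ij}/r_v)$. These functions and $t$ depend only on $g$ and $k$ points up to affine equivalence, a space of dimension $k$. So the wedge with $\omega$ vanishes.

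*Step 3.* The algebra $\mathcal L'$ surjects onto $H^*(Z)$ in (7). By Step 2, $\mathcal L\subset H^*(M)$ and $\mathcal L'\subset H^*(M')$ therefore have the same codimension in each degree.

Restrict the identity $\mathbf 1_{M'}=\sum_W\mu(W)\mathbf 1_W$ to a fibre $t=\zeta$ of order $d\ge2$, and compare with a generic fibre. This gives
$$\sum_{W\subset\{t=\zeta\}}\mu(W)(q-1)^{\dim W}=\Delta_d(q).$$
The left side is the contribution of these layers to the signed Betti polynomial of (6). By Step 1, $\mathcal L'$ retains one of the $\varphi(d)$ conjugate copies. ∎

## 7. Scattering equations

**Proof of Theorem C(4).** On a smooth very affine variety of dimension $n$, the generic number of critical points is $(-1)^n\chi$ [H]. This gives the exact formula. Since $P_{n,d}(0)=\frac{n!}{d}[x^n]\log\Psi_d$, it can be written as
$$\mathrm{ML}_n+(n-1)^{n-1}=n!\,[x^n]\,\Phi(x),$$
where
$$\Phi=\sum_{d\ge1}\frac{\varphi(d)}d\,h_d,\qquad h_d=dT+\log\Psi_d(-x).$$

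First, $\Psi_d(-x)$ has no zero in $|x|\le1/e$. Specializing $t$ can only shrink the no-broken-circuit complex of the fibre. So for $d\ge2$,
$$|P_{n,d}(0)|\le|P_{n,d}(-2)|\le(n+2)^{n-1}.$$
Hence the series $\log\Psi_d(-x)$ converges absolutely on that closed disc.

Next, expanding the logarithm shows that $\Psi_d(-x)=-d\,x^d[w^d]\log(1-we^{-w}/x)$. By the residue theorem and $xe^T=T$,
$$e^{h_d}=\sum_{we^{-w}=x,\ |w|<R}(T/w)^d+O\big((|T|/R)^d\big),\tag{8}$$
locally uniformly in $x$, provided no solution has $|w|=R$.

For $|x|\le1/e$ with $x\ne1/e$, take $R=1$. By Rouché's theorem and continuity, the only solution is $w=T$, and $|T|<1$. So $h_d$ decays geometrically in $d$, and $\Phi$ is analytic near $x$.

Near $x=1/e$, take $R$ slightly larger than $1$ and restrict to $|\arg(1-ex)|<3\pi/4$. There are two solutions,
$$T,\ T_1=1\mp\sqrt{2(1-ex)}+O(1-ex).$$
Write $\sigma=T/T_1=e^{-\theta}$, so that $\theta\sim2\sqrt{2(1-ex)}$. Close to $1/e$ we have $|\arg\theta|\le2\pi/5$. Hence the real parts of $1+\sigma^d$ have a positive lower bound independent of $d$.

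By (8), $h_d=\log(1+\sigma^d)+O(c^d)$ for some $c<1$ and all large $d$. The finitely many other $h_d$ are bounded. The identity $-\sum_d\frac{\varphi(d)}d\log(1-\sigma^d)=\frac{\sigma}{1-\sigma}$, applied to $\sigma$ and $\sigma^2$, now gives
$$\Phi(x)=\frac{\sigma}{1-\sigma^2}+O(1)\sim\frac1{4\sqrt{2(1-ex)}}.$$
The transfer theorem [FS, Ch. VI] yields $[x^n]\Phi\sim e^n/(4\sqrt{2\pi n})$. By Stirling's formula, $\mathrm{ML}_n\sim n^n/4$. ∎
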